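\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A finite axiom of planes and geodesic $d$-webs, $d\geq n+5$, on $n$-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the torsion-free connections on an $n$-dimensional manifold, $n\geq 3$, that have $n+5$ totally geodesic hypersurfaces in general position through every point. Near a generic point such a connection is either projectively flat or has a two-parameter family of totally geodesic hypersurfaces whose conormals fill rational normal curves. For $n=3$ the second case is Einstein--Weyl geometry. It follows that a $d$-web of hypersurfaces, $d\geq n+5$, no $d-1$ of whose conormals lie on a rational normal curve, is linearizable if and only if it satisfies $(d-n-2)n(n-1)/2$ PDEs of the second order. Examples show that the exception occurs for all $n$ and $d$, and that $n+5$ cannot be replaced by $n+3$ when $n=3$.
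\end{abstract}

\section{Introduction}

Let $M$ be a smooth manifold of dimension $n\geq 3$. A $d$-web on $M$ consists of $d$ foliations by hypersurfaces in \emph{general position}: at each point any $n$ of their conormals are independent. The web is \emph{geodesic} if its leaves are totally geodesic for some torsion-free connection. It is \emph{linearizable} if local coordinates can be chosen in which the leaves are pieces of hyperplanes.

The classical axiom of planes (see \cite{C28} for the Riemannian case) requires every tangent hyperplane to be tangent to a totally geodesic hypersurface, and it characterizes projectively flat connections. We consider the finite form of this problem. Which connections have $d$ totally geodesic hypersurfaces in general position through each point? In particular, which geodesic $d$-webs fail to be linearizable?

On a surface, every connection has geodesic $d$-webs for all $d$. Akivis, Goldberg and Lychagin \cite{AGL} showed that four foliations determine the projective class of the connection, and that its flatness imposes two further equations of order four. Goldberg and Lychagin \cite{GL} and Pirio \cite{P} extended this to higher dimensions. There $n+2$ foliations determine the projective class, and a web is linearizable if and only if it is geodesic and the Weyl tensor of this class vanishes. The first condition has order two and the second has order three.

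Curved connections with many totally geodesic hypersurfaces are also known. Cartan \cite{C43} found that the three-dimensional Einstein--Weyl spaces are the Weyl spaces in which every null plane is tangent to a totally geodesic null surface. In higher dimensions the null conic is replaced by a rational normal curve. Such structures appear in the work of Chern and Griffiths \cite{CG} on webs of maximum rank, and they were studied by Kry\'{n}ski \cite{K} and by Ferapontov and Kruglikov \cite{FK}. In these works the field of rational normal curves is either given in advance or derived from abelian relations.

In this paper we prove that for $d\geq n+5$ there are no other examples (Theorem \ref{main}). We assume no metric, no abelian relations and no genericity beyond general position, and the hypersurfaces need not depend continuously on the point. As a consequence, the third order condition in the criterion of \cite{GL} and \cite{P} can be dropped unless $d-1$ of the conormals lie on a rational normal curve (Theorem \ref{webs}). To our knowledge these results are new even for $n=3$.

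The main step is an analogue for curvature tensors of Castelnuovo's lemma on points and quadrics (Theorem \ref{algebra}). Rational normal curves play a similar exceptional role in the Torelli theorem of Dolgachev and Kapranov \cite{DK} for arrangements of hyperplanes.

We do not determine the least admissible value of $d$. For $n=3$ we prove that it is $7$ or $8$.

\section{Basic Constructions}

\subsection{Curvature Tensors}

Two torsion-free connections have the same unparametrized geodesics if and only if their difference $A$ satisfies $x\wedge A(x,x)=0$ for all tangent vectors $x$. A class of such connections is a \emph{projective structure}. A hypersurface $S$ is \emph{totally geodesic} if $\nabla _{X}Y$ is tangent to $S$ whenever $X$ and $Y$ are. This depends only on the projective structure.

Let $V$ be an $n$-dimensional vector space. A \emph{curvature tensor} on $V$ is a trilinear map $(x,y,z)\mapsto R(x,y)z\in V$ that is skew in $x,y$ and satisfies the first Bianchi identity. For $x\neq 0$ it defines the endomorphism
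\begin{equation*}
J_{x}:V/\langle x\rangle \rightarrow V/\langle x\rangle ,\qquad y\mapsto R(y,x)x.
\end{equation*}
We call $R$ \emph{flat} if every $J_{x}$ is a scalar. This is equivalent to the vanishing of the trace-free part of $R$, which is the projective Weyl tensor. By Weyl's theorem \cite{W}, for $n\geq 3$ the curvature of a connection is flat at all points if and only if the geodesics are straight lines in suitable local coordinates.

A hyperplane $H\subset V$ is \emph{invariant} if $R(H,H)H\subset H$. We write $H_{p}$ for the hyperplane corresponding to $p\in \mathbb{P}(V^{\ast })$, and put
\begin{equation*}
Z(R)=\{p\in \mathbb{P}(V^{\ast }):H_{p}\text{ is invariant}\}.
\end{equation*}
This is a closed algebraic set. We shall use three immediate facts.

\begin{itemize}
\item[(a)] The tangent hyperplanes of a totally geodesic hypersurface are invariant.

\item[(b)] If all hyperplanes are invariant, then $R$ is flat, since $J_{x}$ preserves every hyperplane of $V/\langle x\rangle $.

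\item[(c)] For $p\in Z(R)$ the tensor $R$ restricts to a curvature tensor $R_{p}$ on $H_{p}$. The projection $\mathbb{P}(V^{\ast })\setminus \{p\}\rightarrow \mathbb{P}(H_{p}^{\ast })$ from $p$ maps $Z(R)\setminus \{p\}$ into $Z(R_{p})$, since it sends $H_{q}$ to $H_{q}\cap H_{p}$.
\end{itemize}

\subsection{The Projective Structure of a Web}

The following proposition is known: see \cite{AGL} for $n=2$ and \cite{GL}, \cite{P} for arbitrary $n$. We include a short proof.

\begin{proposition}
\label{unique}Every $(n+2)$-web is geodesic for exactly one projective structure.
\end{proposition}

\begin{proof}
In local coordinates, the foliation $\{u_{i}=\mathrm{const}\}$ is totally geodesic for the connection with Christoffel symbols $\Gamma $ if and only if
\begin{equation}
D^{2}u_{i}(x,x)-du_{i}(\Gamma (x,x))=0\quad \text{for all }x\in H_{i}=\ker du_{i}.  \label{geod}
\end{equation}
For $n+2$ foliations these are $(n+2)n(n-1)/2$ linear equations. This is also the number $n^{2}(n+1)/2-n$ of components of a projective structure, so it suffices to prove uniqueness.

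Suppose that $A(x,x)\in H_{i}$ whenever $x\in H_{i}$. We show by induction on $k$ that the cubic map $x\wedge A(x,x)$ vanishes on each intersection $L$ of $n-k$ of the hyperplanes. This is clear for $k=1$. For $k\geq 2$, the remaining $k+2\geq 4$ hyperplanes cut out distinct hyperplanes of $L$, and a cubic form vanishing on them is zero. The case $k=n$ is the assertion.
\end{proof}

Thus a $d$-web is geodesic if and only if the $\Gamma $ found from $u_{1},\dots ,u_{n+2}$ satisfies (\ref{geod}) for $i=n+3,\dots ,d$. These are $(d-n-2)n(n-1)/2$ equations of the second order in the functions $u_{i}$.

\subsection{Rational Normal Curves}

A \emph{rational normal curve} in $\mathbb{P}(V^{\ast })$ is the closure of a curve $t\mapsto [\omega (t)]$, where
\begin{equation}
\omega (t)=\omega _{0}+t\omega _{1}+\dots +t^{n-1}\omega _{n-1}  \label{rnc}
\end{equation}
and $\omega _{0},\dots ,\omega _{n-1}$ is a basis of $V^{\ast }$. Its points are in general position, and $n+2$ points in general position lie on exactly one such curve. We can identify $V$ with the polynomials in $s$ of degree at most $n-1$ so that $\omega (t)$ is evaluation at $s=t$. Then
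\begin{equation}
\begin{array}{rcl}
\ker \omega (t) & = & \{(s-t)a:\deg a\leq n-2\}, \\[2pt]
\ker \omega (t)\cap \ker \omega ^{\prime }(t) & = & \{(s-t)^{2}b:\deg b\leq n-3\}.
\end{array}
\label{kernels}
\end{equation}

\begin{lemma}
\label{degree}If $n+3$ points of a rational normal curve $C$ belong to $Z(R)$, then $C\subset Z(R)$.
\end{lemma}

\begin{proof}
Choose the parameter so that none of the points is $t=\infty $. For fixed polynomials $a,b,c$ of degree at most $n-2$, the expression
\begin{equation*}
\omega (t)\Bigl(R\bigl((s-t)a,(s-t)b\bigr)\bigl((s-t)c\bigr)\Bigr)
\end{equation*}
is a polynomial in $t$ of degree at most $n+2$. It has $n+3$ roots.
\end{proof}

\begin{lemma}
\label{projections}Let $n\geq 4$, let $\Sigma \subset \mathbb{P}^{n-1}$ be a finite set of at least $n+2$ points in general position, and let $p,q\in \Sigma $ be distinct. Suppose that the projection of $\Sigma \setminus \{p\}$ from $p$ and the projection of $\Sigma \setminus \{q\}$ from $q$ both lie on rational normal curves in $\mathbb{P}^{n-2}$. Then $\Sigma $ lies on a rational normal curve.
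\end{lemma}

\begin{proof}
Take $n$ points of $\Sigma $ as the coordinate points, with $p$ and $q$ first. Write the other points as the columns of a matrix $(z_{km})$ with $n$ rows and at least two columns. By general position, all its entries and all its $2\times 2$ minors are nonzero. Hence any two rows of the matrix $N=(1/z_{km})$ are independent.

The rational normal curves through the coordinate points are the curves $z_{k}=1/l_{k}$, where $l_{1},\dots ,l_{n}$ are pairwise independent linear forms in two variables. Therefore $\Sigma $ lies on such a curve if and only if $N$ has rank two.

Applied to the two projections, this criterion says that $N$ has rank two after its first row is deleted, and also after its second row is deleted. So every row is a combination of the third and the fourth.
\end{proof}

\section{Invariant Hyperplanes of a Curvature Tensor}

In this section $V$ is a complex vector space.

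\subsection{Dimension Three}

\begin{lemma}
\label{three}Let $n=3$ and let $R$ be non-flat. Then one of the following holds:

\begin{itemize}
\item[(i)] $Z(R)$ consists of at most seven points;

\item[(ii)] $Z(R)$ is the union of a line and at most three points;

\item[(iii)] $Z(R)$ is the union of a conic, possibly singular, and a point.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a volume form. It identifies $\xi \in V^{\ast }$ with a bivector $x\wedge y$ spanning $\ker \xi $. The covector $v(\xi )=\xi \circ R(x,y)$ is quadratic in $\xi $, and $Z(R)$ is the zero set of the cubic map
\begin{equation}
F(\xi )=\xi \wedge v(\xi ).  \label{cubic}
\end{equation}
By (b), $F\neq 0$. Write $F=gF_{0}$, where $g$ is the greatest common divisor of the components of $F$. Since $\xi \wedge F_{0}=0$, exactness of the Koszul complex gives $F_{0}=\xi \wedge v_{0}(\xi )$, with $v_{0}$ homogeneous of degree $k=2-\deg g\geq 0$.

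So $v_{0}$ defines a section of $T\mathbb{P}^{2}(k-1)$ with isolated zeros. Their number is at most the second Chern number $k^{2}+k+1$ of this bundle. The values $k=2,1,0$ give the three cases.
\end{proof}

\subsection{Higher Dimensions}

\begin{lemma}
\label{five}Let $n\geq 4$, and let $p_{1},\dots ,p_{5}\in Z(R)$ be distinct points, no three of them collinear. If all the restrictions $R_{p_{i}}$ are flat, then $R$ is flat.
\end{lemma}

\begin{proof}
Put $H_{i}=H_{p_{i}}$, and let $0\neq x\in H_{i}\cap H_{j}$ with $i\neq j$. The endomorphism $J_{x}$ is a scalar on $H_{i}/\langle x\rangle $ and on $H_{j}/\langle x\rangle $. These subspaces span $V/\langle x\rangle $, and their intersection has dimension $n-3\geq 1$. Hence $J_{x}$ is a scalar.

The function $\tau (x)=\mathrm{tr}\,J_{x}/(n-1)$ is a quadratic form. We have shown that, for each $y\in V$, the cubic map
\begin{equation*}
x\mapsto x\wedge \bigl(R(y,x)x-\tau (x)y\bigr)
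\end{equation*}
vanishes on four distinct hyperplanes of each $H_{i}$. It therefore vanishes on all five hyperplanes $H_{i}$, and so on $V$.
\end{proof}

\begin{theorem}
\label{algebra}Let $R$ be a non-flat curvature tensor in dimension $n\geq 3$.

\begin{itemize}
\item[(1)] If $Z(R)$ contains a rational normal curve, then it contains at most one point off this curve.

\item[(2)] If $Z(R)$ contains $n+5$ points in general position, then it contains a rational normal curve.
\end{itemize}
\end{theorem}

\begin{proof}
For $n=3$ both statements follow from Lemma \ref{three}, because a line contains at most two points in general position and a singular conic at most four. Let $n\geq 4$, and assume both statements in dimension $n-1$.

(1) Let $C\subset Z(R)$ be a rational normal curve, and suppose that $p,p^{\prime }\in Z(R)\setminus C$ are distinct. For $c\in C$, the closure $C_{c}$ of the projection of $C$ from $c$ is a rational normal curve. By (c), $Z(R_{c})$ contains $C_{c}$ and the images of $p$ and $p^{\prime }$.

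These two images coincide only if $c$ lies on the line $pp^{\prime }$. The image of $p$ lies on $C_{c}$ only if the line $pc$ is a secant of $C$ or its tangent at $c$. Since $n\geq 4$, any four points of $C$, counted with multiplicity, are independent. Hence $p$ lies on at most one secant or tangent line, and the same holds for $p^{\prime }$.

Thus for all but finitely many $c$, the set $Z(R_{c})$ has two points off $C_{c}$. By induction these $R_{c}$ are flat. Lemma \ref{five} now shows that $R$ is flat, a contradiction.

(2) Let $\Sigma \subset Z(R)$ consist of $n+5$ points in general position, and let $I$ be the set of those $p\in \Sigma $ for which $R_{p}$ is not flat. By Lemma \ref{five}, $|I|\geq n+1\geq 5$.

For $p\in I$, the projection of $\Sigma \setminus \{p\}$ from $p$ consists of $(n-1)+5$ points of $Z(R_{p})$ in general position. By both inductive statements, there is a point $e(p)\in \Sigma \setminus \{p\}$ such that the projection of $\Sigma \setminus \{p,e(p)\}$ lies on a rational normal curve.

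At most $|I|$ unordered pairs have the form $\{p,e(p)\}$, and $\binom{|I|}{2}>|I|$. So there are distinct $p,q\in I$ with $q\neq e(p)$ and $p\neq e(q)$. The set $\Sigma \setminus \{e(p),e(q)\}$ contains $p$ and $q$ and has at least $n+3$ points. By Lemma \ref{projections} it lies on a rational normal curve, and by Lemma \ref{degree} this curve is contained in $Z(R)$.
\end{proof}

\begin{remark}
\label{real}Suppose that $R$ and the $n+5$ points are real. After complexification, the curve in Theorem \ref{algebra} contains at least $n+4$ of these points. Being determined by $n+2$ of them, it has a real parametrization $(\ref{rnc})$. So the theorem also holds over $\mathbb{R}$.
\end{remark}

\section{The Finite Axiom of Planes}

\subsection{Twistorial Structures}

Let $\nabla $ be a torsion-free connection on $M$. The \emph{lift} of a hypersurface is the set of its tangent hyperplanes, regarded as a submanifold of $\mathbb{P}(T^{\ast }M)$. A \emph{field of rational normal curves} is a subbundle $\mathcal{C}\subset \mathbb{P}(T^{\ast }M)$ given locally by (\ref{rnc}), where $\omega _{0},\dots ,\omega _{n-1}$ is a smooth coframe.

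We call the projective structure of $\nabla $ \emph{twistorial} if some field $\mathcal{C}$ of rational normal curves is foliated by lifts of totally geodesic hypersurfaces. Since $\dim \mathcal{C}=n+1$, these hypersurfaces depend on two parameters. We call them the \emph{twistor family}. For $n=3$ the twistorial structures are the projective structures of Lorentzian Einstein--Weyl spaces \cite{C43}, \cite{H}.

\begin{proposition}
\label{twistor}Let $\mathcal{C}$ be a field of rational normal curves. Suppose that through every point there pass $n+3$ totally geodesic hypersurfaces, with distinct tangent hyperplanes at that point, whose lifts lie in $\mathcal{C}$. Then $\mathcal{C}$ is foliated by lifts of totally geodesic hypersurfaces. Every connected totally geodesic hypersurface whose lift lies in $\mathcal{C}$ lifts into a leaf.
\end{proposition}

\begin{proof}
Let $\mathcal{D}$ be the distribution of rank $n-1$ on $\mathbb{P}(T^{\ast }M)$ whose value at a hyperplane $H\subset T_{m}M$ is the horizontal lift of $H$. A hypersurface is totally geodesic exactly when its tangent hyperplanes are parallel along it. Hence the $(n-1)$-dimensional integral manifolds of $\mathcal{D}$ are, locally, the lifts of totally geodesic hypersurfaces.

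We first show that $\mathcal{D}$ is tangent to $\mathcal{C}$. Tangency at $[\omega (t)]$ means that $\nabla _{X}\omega (t)$ is a combination of $\omega (t)$ and $\omega ^{\prime }(t)$ for all $X\in \ker \omega (t)$. Equivalently,
\begin{equation*}
(\nabla _{X}\omega (t))(Y)=0\quad \text{for }X\in \ker \omega (t),\ Y\in \ker \omega (t)\cap \ker \omega ^{\prime }(t).
\end{equation*}
Fix $m\in M$ and substitute $X=(s-t)a$ and $Y=(s-t)^{2}b$ from (\ref{kernels}). The left side becomes a polynomial in $t$ of degree at most $(n-1)+1+2=n+2$. The given hypersurfaces provide $n+3$ roots, which we may assume to be finite. So the polynomial vanishes, and $\mathcal{D}$ is tangent to $\mathcal{C}$ everywhere.

Next we show that $\mathcal{D}$ is involutive on $\mathcal{C}$. Locally on $\mathcal{C}$ choose frames $e_{1},\dots ,e_{n}$ of $TM$ such that $e_{1},\dots ,e_{n-1}$ span the corresponding hyperplane. Let $\theta ^{j}$, $\gamma _{k}^{j}$ and $\Omega _{k}^{j}$ be the coframe, connection and curvature forms. Then $\mathcal{D}$ is given by $\theta ^{n}=0$ and $\gamma _{a}^{n}=0$ for $a<n$. Modulo these forms, the structure equations give
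\begin{equation*}
d\theta ^{n}=-\sum_{j}\gamma _{j}^{n}\wedge \theta ^{j}\equiv 0,\qquad d\gamma _{a}^{n}=-\sum_{j}\gamma _{j}^{n}\wedge \gamma _{a}^{j}+\Omega _{a}^{n}\equiv \Omega _{a}^{n}.
\end{equation*}
By (a) and Lemma \ref{degree}, every hyperplane in $\mathcal{C}$ is invariant. This says that $\Omega _{a}^{n}\equiv 0$ modulo $\theta ^{n}$. The Frobenius theorem completes the proof.
\end{proof}

\subsection{The Classification}

Combining Theorem \ref{algebra} with Proposition \ref{twistor}, we obtain our main result.

\begin{theorem}
\label{main}Let $\nabla $ be a smooth torsion-free connection on a manifold $M$ of dimension $n\geq 3$. Suppose that through every point there pass $n+5$ totally geodesic hypersurfaces that are in general position at that point. Then there is a dense open subset of $M$, each point of which has a neighborhood where one of the following holds:

\begin{itemize}
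\item[(i)] $\nabla $ is projectively flat;

\item[(ii)] the Weyl tensor has no zeros, the projective structure is twistorial, and at each point at most one germ of a totally geodesic hypersurface does not belong to the twistor family.
\end{itemize}

Conversely, projectively flat and twistorial structures satisfy the hypothesis.
\end{theorem}

\begin{proof}
On the interior of the zero set of the Weyl tensor we have (i). It therefore suffices to prove (ii) on a dense open subset of any coordinate domain $U$ where the Weyl tensor has no zeros.

Let $\mathcal{S}$ be the semialgebraic set of non-flat curvature tensors $R$ on $\mathbb{R}^{n}$ for which $Z(R)$ contains $n+5$ points in general position. By Theorem \ref{algebra} and Remark \ref{real}, for $R\in \mathcal{S}$ the set $Z(R)$ consists of a rational normal curve and at most one further point.

Semialgebraic choice and stratification \cite{BCR} give a partition of $\mathcal{S}$ into finitely many smooth submanifolds with the following properties. On each of them a basis $\omega _{0},\dots ,\omega _{n-1}$ parametrizing the curve can be chosen to depend smoothly on $R$. The further point either exists nowhere on the submanifold, or exists everywhere on it and depends smoothly on $R$.

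By (a), the curvature of $\nabla $ maps $U$ into $\mathcal{S}$. The preimages of the submanifolds are finitely many locally closed sets covering $U$, so the union of their interiors is dense in $U$. Over each of these interiors the invariant hyperplanes form a disjoint union of closed sets $\mathcal{C}\cup \mathcal{P}$. Here $\mathcal{C}$ is a field of rational normal curves, and $\mathcal{P}$ is either empty or the image of a section.

The lift of a connected totally geodesic hypersurface thus lies entirely in $\mathcal{C}$ or entirely in $\mathcal{P}$. Its germ at a point is determined by its tangent hyperplane, so at each point at most one germ lifts to $\mathcal{P}$. At least $n+4$ of the given germs lift to $\mathcal{C}$, and Proposition \ref{twistor} gives (ii).

The converse is clear in the flat case. In the twistorial case it holds because the points of a rational normal curve are in general position.
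\end{proof}

\begin{corollary}
If a torsion-free connection on a three-dimensional manifold has eight totally geodesic surfaces in general position through every point, then near a generic point it is projectively flat or projectively equivalent to a Lorentzian Einstein--Weyl connection.
\end{corollary}

\section{Linearizability of $d$-Webs}

We now apply these results to webs.

\begin{theorem}
\label{webs}Let $\mathcal{W}$ be a $d$-web of hypersurfaces on an $n$-dimensional manifold, where $n\geq 3$ and $d\geq n+5$.

\begin{itemize}
\item[(1)] Suppose that $\mathcal{W}$ is geodesic. Then near every point of a dense open set, either $\mathcal{W}$ is linearizable, or the leaves of at least $d-1$ of its foliations belong to the twistor family of a non-flat twistorial structure.

\item[(2)] Suppose that, at the points of a dense set, no $d-1$ conormals of $\mathcal{W}$ lie on a rational normal curve. Then $\mathcal{W}$ is linearizable if and only if it is geodesic.
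\end{itemize}
\end{theorem}

\begin{proof}
Statement (1) follows from Theorem \ref{main}. Indeed, in the notation of its proof, over a connected neighborhood the conormal field of each foliation lies entirely in $\mathcal{C}$ or entirely in $\mathcal{P}$.

For (2), a linearizable web satisfies (\ref{geod}), and so it is geodesic. Conversely, let $\mathcal{W}$ be geodesic. By (a) and Theorem \ref{algebra}, the Weyl tensor vanishes on a dense set, and hence everywhere. In coordinates that straighten the geodesics, the leaves are pieces of hyperplanes.
\end{proof}

A web $\{u_{i}=\mathrm{const}\}$ with $d\geq n+5$ can therefore be tested as follows.

\begin{itemize}
\item[Step 1] Solve the linear system (\ref{geod}) with $i\leq n+2$ for $\Gamma $.

\item[Step 2] Check (\ref{geod}) for $i>n+2$. If it fails, the web is not linearizable.

\item[Step 3] For each choice of $d-1$ conormals, form the matrix $N$ from the proof of Lemma \ref{projections}. If all these matrices have rank at least three on a dense set, the web is linearizable. Only otherwise must the Weyl tensor of $\Gamma $ be computed.
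\end{itemize}

\section{Examples}

\begin{enumerate}
\item \emph{Geodesic webs that are not linearizable, for all $n\geq 3$ and $d\geq n+2$.}

Let $M$ be the set of pairs $(a,s)$, where $s<0$ and $a$ is a polynomial in $t$ of degree at most $n-2$. Put $b=da/ds$ and consider the system
\begin{equation*}
\frac{db}{ds}=G(s,b)=b(s)\,b+Lb,\qquad (Lb)(t)=\frac{b(t)-b(s)}{t-s},
\end{equation*}
where $b(s)$ denotes the value of the polynomial $b$ at $t=s$. Since $G$ has degree two in $b$, the solutions are geodesics of a projective structure.

For $t>0$ let $u_{t}=a(t)+\log (t-s)$. Along a solution, the derivative $z=du_{t}/ds=b(t)-1/(t-s)$ satisfies
\begin{equation*}
\frac{dz}{ds}=\Bigl(b(s)+\frac{1}{t-s}\Bigr)z.
\end{equation*}
So the level sets of $u_{t}$ are totally geodesic. Their conormals $(t-s)\,da(t)-ds$ lie on a rational normal curve. Any $d$ values of $t$ thus give a geodesic $d$-web.

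The trace-free part of $J$ along a geodesic is proportional to that of
\begin{equation*}
\Phi =\frac{1}{2}\frac{d}{ds}G_{b}-\frac{1}{4}G_{b}^{2},\qquad G_{b}\,p=p(s)\,b+b(s)\,p+Lp.
\end{equation*}
When $b$ is the constant polynomial $1$, we have $db/ds=1$. Then $\Phi $ is triangular in the basis $1,t,\dots ,t^{n-2}$, and up to a scalar summand its diagonal is $(-\frac{1}{4},0,\dots ,0)$. Hence the structure is not flat. By Proposition \ref{unique} the webs are not linearizable.

\item \emph{The exceptional foliation occurs for $n=3$.}

Let $u(x,z)$ be a local solution of $u_{xx}=(e^{u})_{zz}$ with $u_{xz}\neq 0$. The metric $g=e^{u}(dx^{2}+dy^{2})-dz^{2}$ and the torsion-free connection with $\nabla g=\alpha \otimes g$, $\alpha =2u_{z}\,dz$, form an Einstein--Weyl space \cite{Wa}.

In such a space the normal component of $R(X,Y)T$, for $X,Y,T$ orthogonal to a non-null vector $\nu $, is a nonzero multiple of
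\begin{equation*}
g(Y,T)\,d\alpha (X,\nu )-g(X,T)\,d\alpha (Y,\nu ).
\end{equation*}
Since $d\alpha \neq 0$, not all planes are invariant, and the structure is not flat. The surfaces $y=c$ are the fixed sets of the symmetries $y\mapsto 2c-y$, so they are totally geodesic. They are not null. Hence $d-1$ cannot be replaced by $d$ in Theorem \ref{webs}.

\item \emph{Six foliations do not suffice for $n=3$.}

For six functions, (\ref{geod}) is a system of $18$ linear equations of rank $15$ in $\Gamma $. Take $u_{1},u_{2},u_{3}$ as coordinates and eliminate $\Gamma $. This leaves an analytic system $\mathcal{E}$ of three equations of the second order for $u_{4},u_{5},u_{6}$.

Put $\eta _{i}=du_{i}(0)$. A covector $\xi $ is characteristic for $\mathcal{E}$ at the origin if and only if there are a quadratic map $A$ and constants $c_{i}$, not all zero, such that
\begin{equation*}
\eta _{i}(A)=c_{i}\,\xi ^{2}\ \text{ on }\ker \eta _{i},\qquad c_{1}=c_{2}=c_{3}=0.
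\end{equation*}
We claim that $\xi =z$ is not characteristic when the $\eta _{i}$ are $x\pm z$, $y\pm z$ and $x+y\pm 3z$.

On the plane $z=1$ put $p=A^{x}-xA^{z}$ and $q=A^{y}-yA^{z}$. Then $p$, $q$ and $p+q$ are constant on each of the lines $x=\pm 1$, $y=\pm 1$ and $x+y=\pm 3$, respectively. Comparing cubic terms, we see that the quadratic part of $A^{z}$ is divisible by $x$, $y$ and $x+y$, so it vanishes. It follows that $p$, $q$ and $p+q$ are polynomials in $x$, $y$ and $x+y$, respectively. Hence $p=w_{1}-w_{3}x$ and $q=w_{2}-w_{3}y$ for some vector $w$. Then $c_{i}=\eta _{i}(w)$, and $c_{1}=c_{2}=c_{3}=0$ gives $w=0$. This proves the claim.

Perturb the $\eta _{i}$ so that they do not lie on a conic and $\xi $ remains non-characteristic. Trace-free curvature tensors form a space of dimension $15$, and each invariant plane imposes two linear conditions. So those for which all $\ker \eta _{i}$ are invariant form a space of dimension at least three.

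If such a tensor falls under case (iii) of Lemma \ref{three}, then five of the $[\eta _{i}]$ lie on the conic and the sixth is the further point. This determines the map (\ref{cubic}), and hence the tensor, up to a factor and six choices. We can therefore pick a tensor $W\neq 0$ in our space that is not of type (iii). Neither are the nearby tensors, because divisibility of (\ref{cubic}) by a quadratic form is a closed condition.

The connection $\Gamma _{m}(X,Y)=\frac{1}{3}\bigl(W(m,X)Y+W(m,Y)X\bigr)$, $m\in \mathbb{R}^{3}$, has curvature $W$ at the origin. Since $\ker \eta _{i}$ is invariant, $\eta _{i}(\Gamma _{m}(X,Y))$ is symmetric in $m,X,Y\in \ker \eta _{i}$. So there are cubic forms $h_{i}$ with
\begin{equation*}
D^{3}h_{i}(m,X,Y)=\eta _{i}(\Gamma _{m}(X,Y))\quad \text{for }m\in \mathbb{R}^{3},\ X,Y\in \ker \eta _{i}.
\end{equation*}
The functions $u_{i}=\eta _{i}+h_{i}$ satisfy (\ref{geod}) up to $O(|m|^{2})$. By the Cauchy--Kovalevskaya theorem, $\mathcal{E}$ has an analytic solution with the same $3$-jet at the origin. This solution is a geodesic $6$-web whose Weyl tensor at the origin is $W$. Near the origin its projective structure is nowhere flat and nowhere twistorial.

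Thus, in dimension three, six foliations do not imply the conclusion of Theorem \ref{main} and eight do. We leave the case of seven open.
\end{enumerate}

\end{document}
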